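\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\sgq{\sigma_q}
\def\Sgq{\Sigma_q}
\def\Alg{({\mathcal A}lg)}
\def\Trans{({\mathcal T}rans)}
\def\Root{({\mathcal R}oot)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Grothendieck conjecture for $q$-difference equations]
{An elementary approach to the Grothendieck conjecture for $q$-difference equations}
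\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Di Vizio and Hardouin says that a linear $q$-difference system has a basis of rational solutions exactly when almost all its curvatures vanish. We prove it in characteristic zero by one short argument, valid for algebraic and for transcendental $q$ over any finitely generated field. Its main tool is the product formula. We also show that the statement is false for transcendental $q$ in positive characteristic. Its refinement to sets of places of Dirichlet density one is only reduced here to the case of number fields.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck's conjecture on $p$-curvatures predicts that the algebraicity of the solutions of a linear differential equation can be read from its reductions modulo primes. B\'ezivin \cite{Bez} raised the corresponding question for $q$-difference equations. A criterion of this kind was proved by Di Vizio \cite{DV} over number fields, and by Di Vizio and Hardouin \cite{DVH} over finitely generated fields and for arbitrary $q$. The Galois theoretic results of \cite{DVH} rest on it. The purpose of this note is to give a short and self-contained proof of this criterion.

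Let $K$ be a field, $q\in K^*$ and $A\in\GL_\nu(K(x))$. We say that the system
\[
Y(qx)=A(x)Y(x),
\]
or simply the matrix $A$, is \emph{trivial} if there is a solution $Y\in\GL_\nu(K(x))$. We write $\sgq$ for the operator $f(x)\mapsto f(qx)$, and we set
\[
A_n(x)=A(q^{n-1}x)\cdots A(qx)A(x).
\]
The same notation is used for other matrices and for scalars. We consider three cases.
\begin{itemize}
\item[$\Alg$] $F$ is a number field with ring of integers $\cO$, the element $q\in F^*$ is not a root of unity, and $K$ is a finitely generated extension of $F$.
\item[$\Trans$] $F=k(q)$ and $\cO=k[q]$, where $q$ is transcendental over a field $k$ of characteristic zero, and $K$ is a finitely generated extension of $F$.
\item[$\Root$] $K$ is any field and $q$ is a root of unity of order $\kappa$.
\end{itemize}
Every system over $\C(x)$ is defined over a field $K$ of one of these types.

In the first two cases, let $\cC$ be the infinite set of maximal ideals $v$ of $\cO$ modulo which $q$ is defined and is a root of unity. Let $\kappa_v$ be its order, and let $\phi_v$ be the power of $v$ that exactly divides $q^{\kappa_v}-1$. In the case $\Trans$ one has $\phi_v=v$. Reductions are taken in algebras of the form
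\[
\cA=R\Big[x,\frac1{D(x)},\frac1{D(qx)},\dots\Big],
\]
where $R\subset K$ is a finitely generated $\cO$-algebra containing $q$, and $0\neq D\in R[x]$. ``Almost all'' means ``all but finitely many''.

\begin{thmintro}[Di Vizio, Di Vizio--Hardouin]\label{thm:main}
In the cases $\Alg$ and $\Trans$, the matrix $A$ is trivial if and only if there is an algebra $\cA$ as above such that $A\in\GL_\nu(\cA)$ and
\[
A_{\kappa_v}\equiv1 \pmod{\phi_v\cA}\qquad\text{for almost all }v\in\cC.
\]
In the case $\Root$, it is trivial if and only if $A_\kappa=1$.
\end{thmintro}

This is \cite[Theorem 5.1]{DVH} written in a basis, up to two reservations explained at the end of this introduction. It contains Theorems 1, 3, 3.6 and 6.14 of \emph{loc.\ cit.}, as well as Theorem 4.2 in characteristic zero.

\subsection*{Description of the proof}
The only earlier proof that we know is the one in \cite{DV} and \cite{DVH}; see also \cite{DVH12}. Over a number field it uses the formal classification of $q$-difference modules, Kummer theory and the Chebotarev theorem, estimates for generic $p$-adic radii of convergence, Baker's theorem on linear forms in logarithms, and a rationality criterion of Andr\'e \cite[8.4.1]{DV}. Finitely generated fields are then reached by specializing the Birkhoff connection matrix, and transcendental $q$ requires a separate argument.

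None of these tools is needed below. From algebraic number theory we use the product formula and Kronecker's theorem on roots of unity. The simplification comes from three observations.
\begin{enumerate}
\item When $A(0)=1$, the formal solution is rational as soon as its first $n$ coefficients have height $o(n^2)$, whereas the earlier proof needs the bound $O(n)$. This follows from one application of the product formula (Proposition \ref{prop:criterion}). The argument allows the coefficients to be polynomials in parameters, so that no specialization is required.
\item The bound $o(n^2)$ can be read off the recurrences satisfied by the coefficients. At this level of precision, Liouville's inequality is enough to control the small divisors (Proposition \ref{prop:height}).
\item The case $A(0)=1$, applied to the auxiliary matrix $(1-xA(0))/(1-x)$, shows that the exponents of a general system lie in $q^\Z$ (Proposition \ref{prop:exponents}).
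\end{enumerate}

The plan of bounding the denominators of a formal solution, and then exploiting a place where $|q|\neq1$, is that of \cite{DV}. Proposition \ref{prop:criterion} is a quantitative variant of Andr\'e's criterion. Multiplying a series by a polynomial before applying the product formula goes back to Borel and Dwork \cite{Dw}. Proposition \ref{prop:regular} transposes a classical argument for differential equations (see \cite{Ka}, \cite{Ho}), and the shearing transformations of Proposition \ref{prop:shearing} are standard (see \cite[\S1.1]{Sa}). Restriction of scalars is already used in \cite{DVH}, and the case $\Root$ is found in \cite{He}.

\subsection*{Two further assertions of the unified statement}
First, \cite[Theorems 4.2 and 5.1]{DVH} allow $k$ to have positive characteristic in the case $\Trans$. That assertion is false, as Example \ref{exa:charp} shows.

Secondly, \cite[Theorems 3.8 and 5.1]{DVH} add that in the case $\Alg$ a set of places of Dirichlet density one suffices. \emph{We do not prove this refinement.} In \cite{DVH} it is reduced to the case of a number field, for which the authors refer to \cite[Theorem 7.1.1]{DV}. The hypothesis of that theorem, however, bears on almost all places, and we know no proof under the weaker hypothesis. Proposition \ref{prop:descent} recovers the reduction to number fields, for an arbitrary set of places. Proposition \ref{prop:density} is an unconditional refinement of Theorem \ref{thm:main}, in which density is measured on the integers $\kappa_v$ instead. These complements form \S\ref{sec:complements} and are not used in the proof of Theorem \ref{thm:main}.

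\section{Curvatures and Gauss norms}\label{sec:norms}

In \S\S\ref{sec:norms}--\ref{sec:exponents} we are in the case $\Alg$ or $\Trans$, and we assume that $K=F(t)$ for a family $t=(t_1,\dots,t_r)$ of $r\geq0$ indeterminates.

\subsection{Norms}
For each place $v$ of $F$ (trivial on $k$ in the case $\Trans$) we fix an absolute value $|~|_v$ and a weight $e_v>0$, so that the product formula $\sum_ve_v\log|c|_v=0$ holds for $c\in F^*$. There is a place $w$ with
\[
|q|_w<1.
\]
This is clear in the case $\Trans$. In the case $\Alg$ we would otherwise have $|q|_v=1$ for all $v$, and $q$ would be a root of unity by Kronecker's theorem. The product formula also gives Liouville's inequality: there is a constant $c_0$ such that, for every set $V$ of places and every $n\geq1$,
\begin{equation}\label{eq:liouville}
\sum_{v\in V}e_v\log|1-q^n|_v^{-1}=\sum_{v\notin V}e_v\log|1-q^n|_v\leq c_0n.
\end{equation}

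Let $M$ be a matrix with entries in $F[t,x]$. We denote by $|M|_v$ the maximum of the absolute values of all the coefficients of its entries if $v$ is ultrametric, and their sum if $v$ is archimedean. These norms are submultiplicative. Applying the product formula to one non-zero coefficient, we get
\begin{equation}\label{eq:product}
\sum_ve_v\log|M|_v\geq0\qquad\text{if }M\neq0.
\end{equation}
For ultrametric $v$, the norm on $F[t,x]$ is the Gauss norm. It extends to an absolute value on $K(x)$, and to matrices over $K(x)$ by taking the maximum over the entries. A non-zero matrix has norm $1$ for almost all $v$, and $\sgq$ is an isometry for $v\in\cC$.

\subsection{Zero curvature}
\begin{defn}
A matrix $A\in\GL_\nu(K(x))$ has \emph{zero curvature} if
\begin{equation}\label{eq:curv}
|A_{\kappa_v}-1|_v\leq|q^{\kappa_v}-1|_v
\end{equation}
for almost all $v\in\cC$. When $v$ is clear from the context, we write $\kappa$ for $\kappa_v$.
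\end{defn}

\begin{lemma}\label{lemma:basic}
Let $A$ have zero curvature.
\begin{enumerate}
\item For every $T\in\GL_\nu(K(x))$, the gauge transform $\sgq(T)AT^{-1}$ has zero curvature.
\item Suppose that $A$ has no pole at $0$. Then, for almost all $v\in\cC$, every Taylor coefficient of $A_\kappa-1$ at $x=0$ has norm at most $|q^\kappa-1|_v$. In particular $|A(0)^\kappa-1|_v\leq|q^\kappa-1|_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequality $|\sgq^\kappa f-f|_v\leq|q^\kappa-1|_v|f|_v$ holds for polynomials $f$, hence for their quotients. The $\kappa$-th iterate of the new matrix is $\sgq^\kappa(T)A_\kappa T^{-1}$, so that \eqref{eq:curv} is preserved whenever $|T|_v=|T^{-1}|_v=1$.

(2) Let $D\in K[x]$ be a common denominator of the entries of $A$, with $D(0)=1$. If $|D|_v=1$ and \eqref{eq:curv} holds, the polynomial matrix $D_\kappa(A_\kappa-1)$ has norm at most $|q^\kappa-1|_v$, and the Taylor coefficients of $1/D_\kappa$ have norm at most $1$.
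\end{proof}

\section{Rationality of solutions when $A(0)$ is the identity}\label{sec:ordinary}

The main result of this section is a special case of Theorem \ref{thm:main}.

\begin{thm}\label{thm:ordinary}
If $A$ has zero curvature, has no pole at $0$ and satisfies $A(0)=1$, then $A$ is trivial.
\end{thm}

Write $A^{-1}=B/P$, with $P=\sum_{j=0}^dp_jx^j\in K[x]$ and $B=\sum_{j=0}^db_jx^j\in M_\nu(K[x])$, where $d\geq1$, $p_0=1$ and $b_0=1$. Let $g\in F[t]$ be a common denominator of the $p_j$ and the $b_j$. The substitution $x\mapsto gx$ commutes with $\sgq$ and is an isometry for almost all $v$. We may therefore assume that $P$ and $B$ have entries in $F[t,x]$.

The system now reads
\begin{equation}\label{eq:system}
P(x)Y(x)=B(x)Y(qx).
\end{equation}
It has a unique formal solution $Y=\sum_{n\geq0}y_nx^n$ with $y_0=1$, given by
\begin{equation}\label{eq:rec}
(1-q^n)\,y_n=\sum_{j=1}^{\min(d,n)}(q^{n-j}b_j-p_j)\,y_{n-j}.
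\end{equation}
The $y_n$ have entries in $F[t]$. We set
\[
h_v(n)=\log\max_{i\leq n}|y_i|_v\geq0,\qquad h(n)=\sum_ve_vh_v(n).
\]
Theorem \ref{thm:ordinary} follows from the next two propositions.

\subsection{The height of the formal solution}
\begin{prop}\label{prop:height}
If $A$ has zero curvature, then $h(n)=o(n^2)$.
\end{prop}

\begin{proof}
Choose a finite set $V$ of places such that every $v\notin V$ has the following properties: it is ultrametric; $|q|_v=|P|_v=|B|_v=1$; the conclusion of Lemma \ref{lemma:basic}(2) holds if $v\in\cC$; and, in the case $\Alg$, it is unramified over $\Q$ and has odd residue characteristic.

\smallskip
\emph{Step 1. The places outside $V$.} If $v\notin V\cup\cC$, then $|1-q^n|_v=1$ for all $n\geq1$, and \eqref{eq:rec} gives $h_v(n)=0$. Let $v\in\cC\smallsetminus V$. Then
\begin{equation}\label{eq:lte}
|q^{\kappa n}-1|_v=|n|_v\,|q^\kappa-1|_v\qquad(n\geq1).
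\end{equation}
Indeed, for $\varepsilon\in F$ with $|\varepsilon|_v<1$, the binomial formula gives $|(1+\varepsilon)^n-1|_v=|n\varepsilon|_v$ when $|n|_v=1$. It does so too when $n$ is the residue characteristic $p$, because $|\varepsilon|_v\leq|p|_v$ and $p\geq3$. The general case follows by factoring $n$.

Write $A_\kappa-1=\sum_{j\geq1}s_jx^j$, so that $|s_j|_v\leq|q^\kappa-1|_v$. The identity $Y(q^\kappa x)=A_\kappa(x)Y(x)$ gives
\[
(q^{\kappa n}-1)\,y_n=\sum_{j=1}^ns_jy_{n-j}.
\]
By \eqref{eq:lte} we obtain $|y_n|_v\leq|n|_v^{-1}\max_{i<n}|y_i|_v$, and hence $h_v(n)\leq\log|n!|_v^{-1}$. The places outside $V$ thus contribute $O(\log n!)=o(n^2)$ to $h(n)$.

\smallskip
\emph{Step 2. The places in $V$.} Fix $v\in V$. By \eqref{eq:rec} there is a constant $c_v$ such that
\[
|y_n|_v\leq c_v\,\frac{\max(1,|q|_v)^n}{|1-q^n|_v}\,\max_{i<n}|y_i|_v.
\]
If $|q|_v\neq1$, the fraction is bounded and $h_v(n)=O(n)$. If $|q|_v=1$, we get
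\[
h_v(n)\leq O(n)+\sum_{i=1}^n\log^+|1-q^i|_v^{-1}.
\]
Fix an integer $N\geq1$ and let $\delta=\frac12\min_{1\leq j\leq N}|1-q^j|_v$. Two distinct indices $i,i'$ with $|1-q^i|_v<\delta$ and $|1-q^{i'}|_v<\delta$ differ by more than $N$, since $|1-q^{|i-i'|}|_v=|q^i-q^{i'}|_v<2\delta$. So at most $1+n/N$ terms of the sum exceed $\log^+(1/\delta)$, and each of them is at most $c_0n/e_v$ by \eqref{eq:liouville}. It follows that $\limsup_nh_v(n)/n^2\leq c_0/(e_vN)$. As $N$ is arbitrary, $h_v(n)=o(n^2)$.
\end{proof}

\subsection{A rationality criterion}
\begin{prop}\label{prop:criterion}
If $h(n)=o(n^2)$, then $Y\in\GL_\nu(K(x))$.
\end{prop}

\begin{proof}
For $m\geq1$ let $B^{[m]}(x)=B(x)B(qx)\cdots B(q^{m-1}x)$. Iterating \eqref{eq:system}, we find two expressions for one series:
\begin{equation}\label{eq:Z}
Z(x)=\sum_{n\geq0}z_nx^n:=P_m(x)Y(x)=B^{[m]}(x)Y(q^mx).
\end{equation}
We show that $Z$ is a polynomial when $m$ is large.

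Let $\gamma_v=\log\max(|P|_v,|B|_v)+d\log^+|q|_v$. These numbers are non-negative and almost all zero, and $\log|P_m|_v$ and $\log|B^{[m]}|_v$ are at most $\gamma_vm^2$. Let $n\geq dm$. We use the first expression for $Z$ at the places $v\neq w$. At $w$ we use the second one, where $B^{[m]}$ has degree at most $dm$. This gives
\begin{align*}
\log|z_n|_v&\leq\gamma_vm^2+h_v(n),\\
\log|z_n|_w&\leq\gamma_wm^2+h_w(n)+m(n-dm)\log|q|_w.
\end{align*}
Put $\gamma=\sum_ve_v\gamma_v$ and $c=-e_w\log|q|_w>0$. If $z_n\neq0$, then \eqref{eq:product} yields
\[
c\,m(n-dm)\leq\gamma m^2+h(n).
\]
Fix an integer $N$ with $c(N-d)>\gamma$. Since $h(n)=o(n^2)$, for large $m$ this inequality fails for each $n$ with $Nm\leq n<Nm+d$. Hence $d$ consecutive coefficients of $Z$ vanish.

On the other hand, \eqref{eq:system} implies $P(q^mx)Z(x)=B(x)Z(qx)$. The $z_n$ therefore satisfy the recurrence \eqref{eq:rec}, with $q^{mj}p_j$ in place of $p_j$. It follows that $z_n=0$ for all $n\geq Nm$. Thus $Y=Z/P_m$ is rational, and it is invertible because $Y(0)=1$.
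\end{proof}

\section{Regularity and exponents}\label{sec:exponents}

We attach to $A$ the $q$-difference module $K(x)^\nu$, with the semilinear bijection $\Sgq(u)=A^{-1}\sgq(u)$. The matrix of $\Sgq^n$ in the standard basis is $A_n^{-1}$, and changes of basis correspond to gauge transformations. The matrix $A$ is trivial exactly when the module is spanned by vectors fixed by $\Sgq$.

\begin{prop}\label{prop:regular}
Suppose that $A$ has zero curvature and that the standard basis has the form $u,\Sgq u,\dots,\Sgq^{\nu-1}u$. Then $A$ has no pole at $0$ and $A(0)$ is invertible.
\end{prop}

\begin{proof}
Write $Lu=0$, where $L=\sum_{i=0}^\nu a_i(x)\Sgq^i$ and the $a_i\in K[x]$ do not all vanish at $0$. Then $A^{-1}$ is the companion matrix with last column $(-a_i/a_\nu)_{i<\nu}$, and its determinant is $\pm a_0/a_\nu$. We have to show that $a_0(0)a_\nu(0)\neq0$.

Choose $v\in\cC$ such that \eqref{eq:curv} holds and all the non-zero coefficients of the $a_i$ have norm $1$. Let $K_v$ be the residue field of $K$, and reduce the module and $L$ modulo $v$. In the reduced module we have $\Sgq^\kappa u=u$, and no non-zero operator of degree less than $\nu$ kills $u$. Euclidean division in the skew polynomial ring $K_v(x)[\Sgq]$ therefore gives
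\[
\Sgq^\kappa-1=HL,\qquad\deg H=\kappa-\nu.
\]
Expand in powers of $x$, say $H=\sum_{j\geq s}x^jH^{(j)}(\Sgq)$ and $L=\sum_{j\geq0}x^jL^{(j)}(\Sgq)$, with $H^{(j)},L^{(j)}\in K_v[X]$ and $H^{(s)}\neq0$. Here $L^{(0)}$ is the reduction of $\sum_ia_i(0)X^i$, which is non-zero. Comparing the terms of lowest order in $x$, we find $s=0$ and $X^\kappa-1=H^{(0)}L^{(0)}$. Hence $L^{(0)}(0)\neq0$. Moreover $\deg L^{(0)}=\nu$, because $\deg H^{(0)}\leq\kappa-\nu$.
\end{proof}

\begin{prop}\label{prop:exponents}
If $A$ has zero curvature and no pole at $0$, then the eigenvalues of $C=A(0)$ lie in $q^\Z$.
\end{prop}

\begin{proof}
Let $E(x)=(1-xC)/(1-x)$. For $v\in\cC$, the elements $1,q,\dots,q^{\kappa-1}$ are roots of $X^\kappa-1$ in $\cO/\phi_v$, and their differences are units. Hence $\prod_{i=0}^{\kappa-1}(1-q^iX)\equiv1-X^\kappa$ modulo $\phi_v$. Together with Lemma \ref{lemma:basic}(2), this shows that for almost all $v\in\cC$
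\[
E_\kappa\equiv\frac{1-x^\kappa C^\kappa}{1-x^\kappa}\equiv1\pmod{q^\kappa-1}
\]
over the valuation ring of $|~|_v$ in $K(x)$. So $E$ has zero curvature, and $E(0)=1$. By Theorem \ref{thm:ordinary} there is $W\in\GL_\nu(K(x))$ with $W(qx)=E(x)W(x)$.

Let $\lambda$ be a non-zero row vector over an algebraic closure of $K$, with $\lambda C=\alpha\lambda$. A non-zero entry $f$ of $\lambda W$ is a rational function satisfying
\[
\frac{f(qx)}{f(x)}=\frac{1-\alpha x}{1-x}.
\]
Evaluating at $x=\infty$ gives $\alpha=q^{\deg f}$.
\end{proof}

\begin{prop}\label{prop:shearing}
If $A$ has zero curvature and no pole at $0$, then $A$ is trivial.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:basic}(1) we may apply gauge transformations freely. The eigenvalues of $A(0)$ have the form $q^{n_1},\dots,q^{n_\nu}$, by Proposition \ref{prop:exponents}. Taking for $T$ a power of $x$, we make all the $n_i$ non-negative.

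Suppose that one of them, say $n_1$, is positive. After a constant conjugation, $A(0)$ is lower triangular with first diagonal entry $q^{n_1}$. Take $T=\diag(x^{-1},1,\dots,1)$, which divides the first row of $A$ by $qx$ and multiplies its first column by $x$. The new matrix has no pole at $0$. Its value at $0$ has first column ${}^t(q^{n_1-1},0,\dots,0)$ and the same lower right block as before. So $\sum_in_i$ has decreased by one. By induction we reach $A(0)=1+U$, with $U$ nilpotent.

For $v\in\cC$ we have $A(0)^\kappa-1=UG$, where $G=\kappa+\binom\kappa2U+\cdots$ has determinant $\kappa^\nu$. The order $\kappa$ is prime to the residue characteristic, so that $|G^{-1}|_v\leq1$ whenever $|U|_v\leq1$. Lemma \ref{lemma:basic}(2) then gives $|U|_v<1$ for infinitely many $v$. Hence $U=0$, and Theorem \ref{thm:ordinary} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

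The field $K$ is now as in Theorem \ref{thm:main}. If $Y\in\GL_\nu(K(x))$ is a solution, then $A_n=\sgq^n(Y)Y^{-1}$. In the case $\Root$ this gives $A_\kappa=1$. In the other cases, take any $\cA$ containing the entries of $Y$ and $Y^{-1}$. As $\sgq^{\kappa_v}$ induces the identity on $\cA/\phi_v\cA$, we get $A_{\kappa_v}\equiv1$. We now prove the converse, beginning with the cases $\Alg$ and $\Trans$.

\smallskip
\emph{Step 1. Restriction of scalars.} Let $t$ be a transcendence basis of $K/F$. A basis of $K$ over $F(t)$ is also a basis of $K(x)$ over $F(t,x)$. Let $\rho(f)$ be the matrix of multiplication by $f\in K(x)$ in this basis. The map $\rho$ is a morphism of $F(t,x)$-algebras that commutes with $\sgq$. The $\cO$-algebra $\cA$ is generated by finitely many elements and their iterates under $\sgq$. Hence, for almost all $v\in\cC$, we have $|\rho(f)|_v\leq1$ for every $f\in\cA$. Applying $\rho$ entrywise to the congruences of Theorem \ref{thm:main}, we see that the block matrix $\rho(A)$ has zero curvature.

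The module attached to $\rho(A)$ is the module attached to $A$, viewed over $F(t,x)$. If its fixed vectors span it over $F(t,x)$, they span it over $K(x)$. We may thus assume that $K=F(t)$ and that $A$ has zero curvature.

\smallskip
\emph{Step 2. Cyclic submodules.} Let $u\in K(x)^\nu$ be non-zero. The iterates of $u$ span a submodule with a basis $u,\Sgq u,\dots,\Sgq^{\mu-1}u$. If we complete it to a basis of $K(x)^\nu$, the matrix of the system becomes block triangular. By Lemma \ref{lemma:basic}(1), the diagonal block of our submodule has zero curvature. It is trivial by Propositions \ref{prop:regular} and \ref{prop:shearing}. So every $u$ is a linear combination of fixed vectors, and $A$ is trivial.

\smallskip
\emph{Step 3. The case $\Root$.} If $A_\kappa=1$, then $\Sgq^\kappa$ is the identity. The integer $\kappa$ is invertible in $K$, and every $u\in K(x)^\nu$ satisfies
\[
u=\frac1\kappa\sum_{i=0}^{\kappa-1}x^{-i}\sum_{j=0}^{\kappa-1}\Sgq^j(x^iu).
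\]
The inner sums are fixed by $\Sgq$, so that $A$ is trivial.\qed

\section{Comparison with other forms of the statement}\label{sec:complements}

\subsection{Two counterexamples}
If $a(x)=f(qx)/f(x)$ with $f$ rational, the orders of $a$ at the points of $q^\Z$ add up to zero. Neither of the following two functions has this property, so neither is trivial.

\begin{exa}[Positive characteristic]\label{exa:charp}
Let $\ell$ be a prime, let $q$ not be a root of unity, and let
\[
a(x)=\frac{1-qx^\ell}{1-x^\ell},\qquad\text{so that}\qquad
a_\kappa(x)=\prod_{i=0}^{\kappa-1}\frac{1-q^{1+\ell i}x^\ell}{1-q^{\ell i}x^\ell}.
\]
The function $a$ has a pole at $1$ and no zero in $q^\Z$. If $\ell\nmid\kappa$, both $\ell i$ and $1+\ell i$ run over all the residues modulo $\kappa$, and therefore $a_\kappa\equiv1$ modulo $q^\kappa-1$.

Now take $K=\F_\ell(q)$. The order of a root of unity in characteristic $\ell$ is prime to $\ell$. So the curvature of $a$ vanishes at every cyclotomic place, although $a$ is not trivial. This contradicts \cite[Theorem 4.2]{DVH} in every positive characteristic. The proof of \cite[Lemma 4.14]{DVH} uses that the $q$-factorial $[m]_q^!$ has the same valuation as $\phi_v^{\lfloor m/\kappa_v\rfloor}$, and this fails for $m=\ell\kappa_v$.
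\end{exa}

\begin{exa}[One root of unity of each order]
Theorem 2 in the introduction of \cite{DVH} paraphrases the case $K=k(q)$ by asking that $A_n=1$ at \emph{one} primitive $n$-th root of unity, for almost all $n$. For $k=\Q$ this is equivalent to asking it at all of them, as in \cite[Theorem 4.2]{DVH} and in Theorem \ref{thm:main}. For other fields it is too weak. Let $k=\Q(\omega)$, with $\omega$ a primitive cube root of unity, and
\[
a(x)=\prod_{j=0}^2\frac{1-(\omega q)^jx^3}{1-\omega(\omega q)^jx^3}.
\]
This function has a zero at $1$ and no pole in $q^\Z$. Let $\zeta$ have order $n$, and put $m=n/\gcd(n,3)$ and $\eta=(\omega\zeta)^m$. Then
\[
a_n(x)\big|_{q=\zeta}=\prod_{j=0}^2\Big(\frac{1-\eta^jx^{3m}}{1-\omega^m\eta^jx^{3m}}\Big)^{n/m}.
\]
After replacing $\zeta$ by $\zeta^{-1}$ if necessary, $\eta$ is a primitive cube root of unity, and the product equals $1$.
\end{exa}

\subsection{Infinitely many exceptional places}
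We return to the cases $\Alg$ and $\Trans$. We say that a subset $\cS\subset\cC$ \emph{suffices over $K$} if Theorem \ref{thm:main} holds over $K$ with $\cS$ in place of $\cC$. To show that $\cS$ suffices over every $K$, it is enough to prove Theorem \ref{thm:ordinary} with $\cS$ in place of $\cC$. Indeed, $\cS$ is then infinite, because $A=1-x$ is not trivial, and \S\S\ref{sec:norms}, \ref{sec:exponents} and \ref{sec:proof} apply to $\cS$ without change.

\begin{prop}\label{prop:density}
Let $\cN$ be a set of positive integers of natural density zero. Then $\cS=\{v\in\cC:\kappa_v\notin\cN\}$ suffices over every $K$.
\end{prop}

\begin{proof}
In the proof of Proposition \ref{prop:height} we now require the conclusion of Lemma \ref{lemma:basic}(2) only for $v\in\cS$. It remains to treat the places $v\in\cC\smallsetminus V$ with $\kappa_v\in\cN$. For these, \eqref{eq:rec} and \eqref{eq:lte} give
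\[
h_v(n)\leq\sum_{i=1}^n\log|1-q^i|_v^{-1}\leq\Big\lfloor\frac n{\kappa_v}\Big\rfloor\log|1-q^{\kappa_v}|_v^{-1}+\log|n!|_v^{-1}.
\]
We group the places according to the value of $\kappa_v$ and use \eqref{eq:liouville}. Their contribution to $h(n)$ is at most $c_0n\cdot\#(\cN\cap[1,n])+O(\log n!)=o(n^2)$.
\end{proof}

Example \ref{exa:charp}, read in characteristic zero, shows that $\cN$ cannot be taken to be the set of multiples of a prime $\ell$, however large $\ell$ may be.

\begin{prop}\label{prop:descent}
A set $\cS\subset\cC$ that suffices over $F$ suffices over every $K$.
\end{prop}

\begin{proof}
We use the notation of \S\ref{sec:ordinary}, and we denote by a superscript the substitution $t=\tau\in F^r$. For almost all $v$, condition \eqref{eq:curv} amounts to $|B^{[\kappa]}-P_\kappa|_v\leq|q^\kappa-1|_v$. This is preserved by the substitution when $\tau$ is $v$-integral. Hence $A^\tau$ is trivial. The series $Y^\tau$ is the product of a rational solution and a constant matrix, so it is rational.

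Each entry $f$ of $Y$ satisfies a non-trivial equation $\sum_ia_i\sgq^i(f)=0$ with $a_i\in F[t,x]$, since all the $\sgq^i(f)$ lie in the $K(x)$-span of the entries of $Y$. Let $I_f\in F[t][X]$ be the leading coefficient of $\sum_ia_iX^i$ with respect to $x$. If $f^\tau\neq0$, the expansion at $x=\infty$ shows that $q^{\deg f^\tau}$ is a root of $I_f^\tau$.

Extend $|~|_w$ to an algebraic closure of $F$. Choose a point of $F^r$ at which no non-zero coefficient (in $F[t]$) of $P$, of $\det B$ or of the $I_f$ vanishes. There are a $w$-adic ball $\Omega\subset F^r$ around it and $\varepsilon>0$ such that, for $\tau\in\Omega$, the non-zero roots of the specializations of these polynomials lie in the annulus $\varepsilon\leq|\xi|_w\leq1/\varepsilon$. In particular the degrees of the entries of $Y^\tau$ are bounded on $\Omega$.

By \eqref{eq:system}, a pole of $Y^\tau$ of least absolute value is a root of $P^\tau$. Likewise, if $\xi$ is a finite pole of greatest absolute value, then $\xi/q$ is a root of $\det B^\tau$. So all the finite poles lie in the annulus. Fix $m$ with $|q|_w^m<\varepsilon^2$. Then $Y^\tau(x)$ and $Y^\tau(q^mx)$ have no finite pole in common. By \eqref{eq:Z}, the series $Z^\tau$ is a polynomial, and its degree is bounded on $\Omega$. For large $n$ the polynomial matrix $z_n$ thus vanishes on $\Omega$, which is Zariski dense. Hence $Z$ is a polynomial and $Y$ is rational.
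\end{proof}

\end{document}
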